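\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ar}{\mathcal{A}}

\begin{document}

\title[Bifurcation analysis for Zoll families]{Bifurcation analysis for Zoll families of minimal hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riemannian sphere need not determine its oriented Zoll family of minimal hyperspheres: in every dimension $4k+3\geq 7$, a homogeneous metric of positive curvature carries an infinite-dimensional space of such families. We also prove that, in all dimensions greater than three, members of an unoriented Zoll family can have arbitrarily large Morse index, and can have Jacobi fields that are not tangent to the family.
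\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on $S^{n+1}$, $n\geq 2$, and let $\{\Sigma_\sigma\}_{\sigma\in S^{n+1}}$ be a smooth family of embedded, cooriented, minimal $n$-spheres. We call it an \textsl{oriented Zoll family} if the map $(\sigma,x)\mapsto T_x\Sigma_\sigma$, defined for $x\in\Sigma_\sigma$, is a diffeomorphism onto the bundle of cooriented tangent hyperplanes of $S^{n+1}$. If, in addition, reversing the coorientation of a member always gives a member, we speak of an \textsl{unoriented Zoll family}. Two families with the same members are identified. The model is the family of equators of the round sphere.

Unoriented Zoll families were introduced by Ambrozio, Marques and Neves \cite{AMN1}, as an analogue of the geodesics of a Zoll surface. They constructed many examples near the round metric and, building on work of Hangan \cite{Han}, classified the metrics for which all equators are minimal. These include the Berger metrics (see \cite{Tor,Amb}). Further examples are due to Ambrozio and Guajardo \cite{AG}, the topology of such families was studied by Martins \cite{Mar} and Lange \cite{Lan}, and oriented families were investigated by Guajardo \cite{Gua}.

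A geodesic is determined by a tangent line, but a minimal hypersurface is not determined by a tangent hyperplane. It is therefore a basic problem, raised for unoriented families by Ambrozio \cite{Amb} and by Martins \cite{Mar}, to decide whether the metric determines the family. In dimension three it does, in the oriented as well as in the unoriented category, by a theorem of G\'alvez and Mira.

\begin{thm}[Cf. \cite{GM}]\label{thm:GM}
If $(S^3,g)$ carries an oriented Zoll family, then every immersed minimal two-sphere in $(S^3,g)$ belongs to it. In particular, the family is unique.
\end{thm}

The variational picture is equally rigid in that dimension. If the equators of $(S^3,g)$ are minimal, they have index one and nullity three (see \cite{Amb}), and the existence of an unoriented Zoll family is characterised by an equality of min-max widths \cite{AMN2}.

In higher dimensions, Hsiang's hyperspheres \cite{Hsi} show that the first assertion of Theorem \ref{thm:GM} fails, but they do not provide a second family. Our main result is that the uniqueness assertion fails as well.

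To state it, set $m=\lfloor (n+2)/2\rfloor$ and write $\R^{n+2}=\C^m\oplus\R^{n+2-2m}$. Let $J$ act as multiplication by $i$ on the first summand and as zero on the second. For $t\in[0,1)$ we define a real-analytic metric on $S^{n+1}$ by
\begin{equation}\label{eq:metric}
g_t(v,v)=\frac{|v|^2-t^2\la Jx,v\ra^2}{(1-t^2|Jx|^2)^{2/n}},\qquad v\in T_xS^{n+1}.
\end{equation}
These metrics belong to the class described in \cite{AMN1}: the equators form an unoriented Zoll family for each of them. When $n$ is even, $g_t$ is a constant multiple of the Berger metric whose Hopf fibres are shortened by the factor $\sqrt{1-t^2}$. It is then homogeneous and has positive sectional curvature. In that case we let $\mathfrak{L}$ be the space of smooth fields of complex lines $\sigma\mapsto\ell(\sigma)\subset(\C\sigma)^\perp$ on $S^{n+1}\subset\C^m$.

\begin{thm}\label{thm:main}
For every $k\geq 1$ there exist $t\in(0,1)$ and a non-empty $C^1$-open set $\mathfrak{U}\subset\mathfrak{L}$ such that $(S^{4k+3},g_t)$ carries pairwise distinct oriented Zoll families $\mathcal{Z}_\ell$, $\ell\in\mathfrak{U}$. No member of these families is an equator.
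\end{thm}

The source of this flexibility is a degeneration of the Jacobi operator of the equators, which occurs in all dimensions greater than three. A member of a Zoll family always has $n+1$ independent Jacobi fields tangent to the family. The family is a Morse--Bott critical manifold of the area functional precisely when there are no others.

\begin{thm}\label{thm:index}
Let $n\geq 3$, and consider the unoriented Zoll family of equators in $(S^{n+1},g_t)$.
\begin{enumerate}
\item Given $I\in\mathbb{N}$, for all $t$ close enough to $1$ some equator has Morse index at least $I$. If $n\geq 4$, this holds for every equator.
\item For some $t\in(0,1)$ there is an equator of nullity greater than $n+1$.
\end{enumerate}
\end{thm}

For instance, an equator of $(S^4,g_t)$ has nullity seven when $t^2=5/6$, and index at least four when $t^2>5/6$.

\begin{rmk}\label{rmk:limits}
Theorem \ref{thm:main} answers the uniqueness problem in the oriented category, which is that of Theorem \ref{thm:GM}. It does \textsl{not} answer the question of \cite{Amb,Mar} for unoriented families. Indeed, every unoriented hyperplane is tangent to exactly two members of $\mathcal{Z}_\ell$ (Remark \ref{rmk:two}). Moreover, the equators of $g_t$ never degenerate among antipodally symmetric hypersurfaces (Proposition \ref{prop:odd}).
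\end{rmk}

We handle the metrics $g_t$ through a weighted Crofton formula. Obtaining extremal hypersurfaces from such formulae is a classical idea (see \cite{APF}), and a weighted Crofton formula on $\R P^3$ appears in the work of Wang \cite{Wan}. The bifurcation argument is a variant of that of Crandall and Rabinowitz \cite{CR}. Shrinking Hopf fibres to force bifurcation was used by Bettiol and Piccione for the Yamabe problem \cite{BP1}, and they also obtained minimal spheres in ellipsoids by bifurcation \cite{BP2}. For other index computations in Berger spheres we refer to Torralbo and Urbano \cite{TU}.

The paper is organised as follows. Section \ref{sec:setup} contains the first and second variation of area at an equator. In Section \ref{sec:index} we estimate the index. In Section \ref{sec:bif} we complete the proof of Theorem \ref{thm:index} and construct minimal hyperspheres close to an equator. These are assembled into Zoll families in Section \ref{sec:zoll}. Two elementary integrals are computed in Appendix \ref{app}.

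\section{Setup and preliminaries}\label{sec:setup}

Unless $g_t$ is mentioned, inner products, gradients, unit normals and measures refer to the round metric. For $\sigma\in S^{n+1}$ we let $S_\sigma=S^{n+1}\cap\sigma^\perp$. The graph of a function $u$ on $S_\sigma$ is
\[
S_\sigma(u)=\left\{\frac{x+u(x)\sigma}{\sqrt{1+u(x)^2}}\ :\ x\in S_\sigma\right\},
\]
cooriented towards the side containing $\sigma$. It is an equator if and only if $u$ is the restriction of a linear function. We write $\Ar_t$ for area with respect to $g_t$.

\subsection{A Crofton formula}

Let $k$ denote the quadratic form in the numerator of \eqref{eq:metric}, and set $D=1-t^2|Jx|^2$. For a unit vector $\nu\in T_xS^{n+1}$ we have
\begin{equation}\label{eq:linalg}
\det k=D,\qquad \det(k|_{\nu^\perp})=D+t^2\la Jx,\nu\ra^2=D\,k^{-1}(\nu,\nu).
\end{equation}
Hence the $g_t$-area element of a hypersurface with unit normal $\nu$ is the round one multiplied by
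\[
D^{-1}\big(D+t^2\la Jx,\nu\ra^2\big)^{1/2}=(\det k)^{-1/2}k^{-1}(\nu,\nu)^{1/2}.
\]
By \eqref{eq:int1}, this factor equals $c_{n+1}^{-1}\int|\la v,\nu\ra|\,\omega(x,v)\,dv$. Here the integral is over the unit sphere of $T_xS^{n+1}$, and
\[
\omega(x,v)=\big(1-t^2\la Jx,v\ra^2\big)^{-(n+2)/2}.
\]
Since $J$ is skew-symmetric, $\la J\gamma,\gamma'\ra$ is constant along every unit speed great circle $\gamma$. Thus $\omega$ is a positive function on the space of oriented great circles. The invariant measure $d\gamma$ on that space pulls back to $|\la v,\nu\ra|\,dv\,dx$ on the unit vectors based at a hypersurface (see \cite{San}). We conclude that, for every compact embedded hypersurface $\Sigma$,
\begin{equation}\label{eq:crofton}
\Ar_t(\Sigma)=c_{n+1}^{-1}\int\#(\gamma\cap\Sigma)\,\omega(\gamma)\,d\gamma.
\end{equation}

\begin{lem}[Cf. \cite{AMN1}]\label{lem:minimal}
All equators are minimal in $(S^{n+1},g_t)$.
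\end{lem}

\begin{proof}
The antipodal map is an isometry of $g_t$, and sends the graph of $u$ to the graph of $x\mapsto -u(-x)$. If $u$ is even, then $\Ar_t(S_\sigma(\varepsilon u))$ is therefore an even function of $\varepsilon$.

If $u$ is odd, the antipodal map preserves $S_\sigma(\varepsilon u)$ and exchanges its two sides. Every great circle then meets this graph at least twice. Almost every great circle meets $S_\sigma$ exactly twice, so by \eqref{eq:crofton} the area has a minimum at $\varepsilon=0$. In both cases the first variation vanishes, and the claim follows by linearity.
\end{proof}

\subsection{The index form}

On $S_\sigma$ consider the tangent vector field and the positive function
\[
\xi=t\big(Jx-\la Jx,\sigma\ra\sigma\big),\qquad E=1-|\xi|^2=D+t^2\la Jx,\sigma\ra^2.
\]

\begin{prop}\label{prop:Q}
The second variation $Q(u)=\frac{d^2}{d\varepsilon^2}\big|_{\varepsilon=0}\Ar_t(S_\sigma(\varepsilon u))$ is given by
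\begin{equation}\label{eq:Q}
Q(u)=\int_{S_\sigma}E^{-1/2}\big(|\nabla u|^2-(n-1)u^2\big)+E^{-3/2}\big(\la\xi,\nabla u\ra^2-u^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=\mathrm{Id}-\xi\otimes\xi$ be the restriction of $k$ to $S_\sigma$. The metric induced by $g_t$ is $D^{-2/n}\kappa$, and its area element is $E^{1/2}/D$ times the round one. The $g_t$-normal component of the variation field $u\sigma$ is $\rho u$, where $\rho>0$ and, by \eqref{eq:linalg},
\[
\rho^{-2}=g_t^{-1}(\sigma,\sigma)=D^{2/n}E/D.
\]
We insert $\rho u$ in the second variation formula for the minimal hypersurface $S_\sigma$ and integrate the mixed term by parts. This yields
\[
Q(u)=\int_{S_\sigma}\la a\nabla u,\nabla u\ra-Vu^2
\]
for some smooth function $V$, with
\[
a=\rho^2D^{2/n}\frac{E^{1/2}}{D}\,\kappa^{-1}=E^{-1/2}\kappa^{-1}=E^{-1/2}\big(\mathrm{Id}+E^{-1}\xi\otimes\xi\big).
\]

To find $V$, note that by Lemma \ref{lem:minimal} every linear function $u$ solves the Jacobi equation $\mathrm{div}(a\nabla u)+Vu=0$. Given $x_0\in S_\sigma$, take $u=\la x_0,\cdot\ra$. At $x_0$ we have $u=1$, $\nabla u=0$ and $\nabla^2u=-\mathrm{Id}$. Hence
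\[
V=\mathrm{tr}\,a=E^{-1/2}(n-1+E^{-1}),
\]
which proves \eqref{eq:Q}.
\end{proof}

We write $L_tu=-\mathrm{div}(a\nabla u)-(\mathrm{tr}\,a)u$, so that $Q(u)=\int uL_tu$. Since multiplication by $\rho$ is invertible, the index and nullity of $S_\sigma$ are those of $Q$.

The next statement is not needed for the main theorems, but it shows where degeneration can occur.

\begin{prop}\label{prop:odd}
If $u$ is odd then $Q(u)\geq 0$, with equality only if $u$ is linear.
\end{prop}

\begin{proof}
Since $\det\kappa=E$, formula \eqref{eq:int2} and its trace give
\[
Q(u)=\frac{n}{|S^{n-1}|}\int\big(\la\nabla u(x),v\ra^2-u(x)^2\big)\,\omega(x,v)\,dv\,dx,
\]
the integral being over the unit tangent bundle of $S_\sigma$. The measure $\omega\,dv\,dx$ is invariant under the round geodesic flow. Hence $Q(u)$ is an integral, with positive weight, of the quantities $\int_\gamma (u')^2-u^2$ over the great circles $\gamma\subset S_\sigma$.

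An odd function has mean zero on each $\gamma$, so these quantities are non-negative by Wirtinger's inequality. If they all vanish then $\nabla^2u+u\,\mathrm{Id}=0$, and $u$ is linear.
\end{proof}

\section{The Morse index of the equators}\label{sec:index}

We start with an equator whose spectrum is explicit.

\begin{prop}\label{prop:explicit}
Let $n=2m-1\geq 3$, and let $S_\sigma$ be the unit sphere of $\C^m$. Its index tends to infinity as $t\to1$. For $t^2=(n+2)/(n+3)$ its nullity is $n+m^2$.
\end{prop}

\begin{proof}
Here $\xi=tJx$ and $E=1-t^2$. Set $\beta=t^2/(1-t^2)$. By \eqref{eq:Q}, the operator $E^{1/2}L_t$ acts on the spherical harmonics of bidegree $(p,q)$ as multiplication by
\[
(p+q)(p+q+n-1)-n+\beta\big((p-q)^2-1\big).
\]
For $p\neq q$ this number is positive, unless $p+q=1$, when it is zero. For $p=q$ it equals $2p(2p+n-1)-n-\beta$, which is negative for large $\beta$. Since $m\geq 2$, there are non-zero harmonics of every bidegree $(p,p)$, and the first assertion follows.

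If $\beta=n+2$, the kernel consists of the linear functions and the harmonics of bidegree $(1,1)$. Its dimension is $(n+1)+(m^2-1)$.
\end{proof}

Now let $n\geq4$, so that $m\geq 3$, and let $\sigma$ be arbitrary. The hyperplane $\sigma^\perp$ contains a complex subspace $W\subset\C^m$ of complex dimension $m-1$. Write $\sigma^\perp=W\oplus W'$ orthogonally, and correspondingly $x=(z,y)$. The real dimension of $W'$ is $1$ if $n$ is even and $2$ if $n$ is odd.

Let $\mathcal{P}_p$ be the space of real homogeneous polynomials of degree $2p$ on $W$ that are invariant under $z\mapsto e^{i\alpha}z$. We regard them as functions on $S_\sigma$. Since $\dim_\C W\geq2$, we have $\dim\mathcal{P}_p\geq p+1$.

\begin{prop}\label{prop:negative}
Let $n\geq4$ and $p\geq1$. There is $t_p<1$ such that $Q$ is negative definite on $\mathcal{P}_p$ for every $\sigma$ and every $t\in(t_p,1)$.
\end{prop}

\begin{proof}
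The compression of $J$ to $\sigma^\perp$ is skew-symmetric and agrees with $J$ on $W$, so it preserves $W'$. As $\dim W'\leq 2$, it multiplies lengths in $W'$ by a constant $\theta\in[0,1]$. Therefore
\[
E=1-t^2+t^2(1-\theta^2)|y|^2,
\]
and $\la\xi,\nabla u\ra=0$ for all $u\in\mathcal{P}_p$.

Normalise $u\in\mathcal{P}_p$ to have unit $L^2$ norm on the unit sphere of $W$. In what follows $c$ and $C$ are positive constants depending only on $n$ and $p$. We have $|\nabla u|\leq C$, and the mean of $u^2$ on each level set $\{|y|=r\}$ with $r\leq 1/2$ is at least $c$.

Set $\mathcal{I}=\int_{S_\sigma}E^{-3/2}$. Since $E$ is a non-decreasing function of $|y|$,
\[
\int_{S_\sigma}E^{-3/2}u^2\geq c\int_{\{|y|\leq1/2\}}E^{-3/2}\geq c\,\mathcal{I}.
\]
By H\"older's inequality $\int E^{-1/2}\leq C\mathcal{I}^{1/3}$. Thus \eqref{eq:Q} gives
\[
Q(u)\leq C\mathcal{I}^{1/3}-c\,\mathcal{I}.
\]
Finally $\mathcal{I}\geq\int(1-t^2+|y|^2)^{-3/2}$. This lower bound does not depend on $\sigma$. It tends to infinity as $t\to1$, because $|y|^{-3}$ is not integrable near $\{y=0\}$, which has codimension at most two.
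\end{proof}

These two propositions prove part (1) of Theorem \ref{thm:index}, and part (2) for odd $n$.

\section{Minimal hyperspheres bifurcating from an equator}\label{sec:bif}

From now on $n\geq4$ is even, so that $S^{n+1}\subset\C^m$ with $m\geq3$. We use coordinates $(z_0,z)$, where $z=(z_1,z')\in\C\times\C^{m-2}$, and denote by $e_0,e_1$ the first two vectors of the standard basis. We work on the equator
\[
S=S_{e_0}=\{(iy,z)\ :\ y\in\R,\ y^2+|z|^2=1\},
\]
where $\xi=t(0,iz)$ and $E=1-t^2|z|^2$.

Let $K=U(1)\times U(m-2)$ act on $(z_1,z')$, and let $G$ be the group generated by $K$ and by complex conjugation of all coordinates. Then $G$ fixes $e_0$ and acts by isometries of every $g_t$. The function
\[
P=|z_1|^2-\frac{|z|^2}{m-1}
\]
is $G$-invariant and belongs to $\mathcal{P}_1$.

\subsection{The invariant spectrum}

Write $y=\cos r$ and $z=w\sin r$, with $w\in S^{n-1}$. The $K$-invariant functions on $S^{n-1}$ are the functions of $|w_1|^2$. They have an orthonormal basis of spherical harmonics $Y_p$, $p\geq0$, where $Y_p$ has degree $2p$ and eigenvalue $\mu_p=2p(2p+n-2)$. We choose signs so that $P$ is a positive multiple of $Y_1\sin^2r$.

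The space of $G$-invariant $L^2$ functions on $S$ is the orthogonal sum of the spaces
\[
\mathcal{V}_p=\{f(r)Y_p(w)\ :\ f(\pi-r)=f(r)\}.
\]
Such functions are constant along $\xi$, and $E$ depends only on $r$. Hence $L_t$ preserves this decomposition, and
\begin{equation}\label{eq:sector}
Q(fY_p)=\int_0^\pi\left[(f')^2+\Big(\frac{\mu_p}{\sin^2r}-(n-1)-\frac1E\Big)f^2\right]E^{-1/2}\sin^{n-1}r\,dr.
\end{equation}
Let $\lambda(t)$ be the lowest eigenvalue of $L_t$ on $\mathcal{V}_1$.

\begin{lem}\label{lem:crossing}
The function $\lambda$ has an isolated zero $t_*\in(0,1)$ at which it changes sign. The kernel of $L_{t_*}$ on $G$-invariant functions is spanned by one function $\varphi\in\mathcal{V}_1$, which can be chosen so that $\int_S\varphi^2=1$ and $\int_S\varphi P>0$.
\end{lem}

\begin{proof}
Suppose that $f_1Y_p$ and $f_2Y_p$ are smooth eigenfunctions of $L_t$ with the same eigenvalue, not necessarily even in $y$. The Wronskian
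\[
E^{-1/2}\sin^{n-1}r\,(f_1f_2'-f_1'f_2)
\]
is constant, and tends to zero as $r\to0$. So $f_1$ and $f_2$ are proportional.

In particular $\lambda(t)$ is a simple eigenvalue of $L_t$ on $\mathcal{V}_1$. The coefficients of $L_t$ are analytic in $t$, so $\lambda$ and a corresponding normalised eigenfunction depend analytically on $t$ (see \cite[Chapter VII]{Kat}). We have $\lambda(0)=n+2$, with eigenfunction $P$. By Proposition \ref{prop:negative}, $Q(P)<0$ for $t$ close to $1$, and so $\lambda(t)<0$ there. Hence $\lambda$ has a zero $t_*\in(0,1)$ of odd order.

We now determine the kernel of $L_{t_*}$ on each $\mathcal{V}_p$. For $p=0$, the linear function $y=\cos r$ solves $L_{t_*}y=0$. Every smooth solution depending only on $r$ is therefore a multiple of $y$, and is not $G$-invariant unless it vanishes.

For $p\geq2$, let $fY_p\in\mathcal{V}_p$ be smooth and non-zero. Then $f$ vanishes at $0$ and at $\pi$, so $fY_1$ is Lipschitz. By \eqref{eq:sector} and $\lambda(t_*)=0$ we get $Q(fY_p)>Q(fY_1)\geq0$, and the kernel is trivial.

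For $p=1$ the kernel is spanned by a single function $\varphi=fY_1$. As $|f|Y_1$ also minimises the Rayleigh quotient on $\mathcal{V}_1$, we may take $f\geq0$. Then $\int_S\varphi P>0$.
\end{proof}

The function $\varphi$ is not linear, because no non-zero linear function on $S$ is $G$-invariant. Thus $S$ has nullity greater than $n+1$ for the metric $g_{t_*}$. This completes the proof of Theorem \ref{thm:index}.

\subsection{The nonlinear equation}

\begin{prop}\label{prop:bif}
There are numbers $t_j\to t_*$ and smooth $G$-invariant functions $u_j$ on $S$ such that $S(u_j)$ is minimal for $g_{t_j}$, $u_j\to0$ in $C^2$, and $\int_Su_jP>0$.
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$. Let $X$ and $X'$ be the spaces of $G$-invariant functions in $C^{2,\alpha}(S)$ and $C^{0,\alpha}(S)$ respectively. The area $\Ar_t(S(u))$ is the integral over $S$ of a smooth function of $(t,x,u,\nabla u)$. Let $\mathcal{H}(t,u)$ be its Euler--Lagrange operator with respect to the round measure, so that $\mathcal{H}(t,u)=0$ if and only if $S(u)$ is minimal for $g_t$. This operator commutes with $G$, and hence defines a smooth map $(0,1)\times X\to X'$. By Lemma \ref{lem:minimal} and Proposition \ref{prop:Q},
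\[
\mathcal{H}(t,0)=0,\qquad D_u\mathcal{H}(t,0)=L_t.
\]

Consider the smooth map with values in $X'\times\R$
\[
\mathcal{G}(s,t,\psi,\Lambda)=\left(\int_0^1D_u\mathcal{H}(t,\theta s\psi)\psi\,d\theta-\Lambda\psi,\ \int_S\psi\varphi-1\right).
\]
Its first component is $s^{-1}\mathcal{H}(t,s\psi)-\Lambda\psi$ for $s\neq0$, and $L_t\psi-\Lambda\psi$ for $s=0$. It vanishes at $(0,t_*,\varphi,0)$, where its derivative in $(\psi,\Lambda)$ is
\[
(\dot\psi,\dot\Lambda)\mapsto\Big(L_{t_*}\dot\psi-\dot\Lambda\varphi,\ \int_S\dot\psi\varphi\Big).
\]
By Lemma \ref{lem:crossing} and the Fredholm alternative, this is an isomorphism from $X\times\R$ to $X'\times\R$. The implicit function theorem gives smooth, locally unique solutions $\psi(s,t)$, $\Lambda(s,t)$ of $\mathcal{G}=0$ for $(s,t)$ near $(0,t_*)$. By uniqueness, $\Lambda(0,t)=\lambda(t)$.

Let $j$ be large. The numbers $\Lambda(0,t_*\pm1/j)$ have opposite signs, and so do $\Lambda(s_j,t_*\pm1/j)$ for some $s_j\in(0,1/j)$. Hence $\Lambda(s_j,t_j)=0$ for some $t_j$ with $|t_j-t_*|<1/j$. The function $u_j=s_j\psi(s_j,t_j)$ solves $\mathcal{H}(t_j,u_j)=0$, and it is smooth by elliptic regularity. Since $u_j/s_j\to\varphi$ in $X$, the remaining assertions hold after discarding finitely many terms.
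\end{proof}

\section{A non-uniqueness theorem for oriented Zoll families}\label{sec:zoll}

Let $\sigma\in S^{n+1}$ and let $\ell\subset(\C\sigma)^\perp$ be a complex line. Choose $T\in U(m)$ with $Te_0=\sigma$ and $T(\C e_1)=\ell$, and set
\[
\Sigma_j(\sigma,\ell)=T\big(S(u_j)\big)=S_\sigma(u_j\circ T^{-1}).
\]
The map $T$ is unique up to right multiplication by an element of $K$, and $u_j$ is $K$-invariant. So $\Sigma_j(\sigma,\ell)$ is a well-defined, embedded, cooriented hypersphere. It is minimal for $g_{t_j}$, since $U(m)$ acts by isometries. It is not an equator, since $u_j$ is non-zero and $G$-invariant, hence not linear.

\begin{lem}\label{lem:recover}
For all large $j$, the cooriented hypersurface $\Sigma_j(\sigma,\ell)$ determines the pair $(\sigma,\ell)$.
\end{lem}

\begin{proof}
Let $\nu_j$ be the unit normal of $S(u_j)$. The vector $\int_{S(u_j)}\nu_j\in\C^m$ is fixed by $G$, so it is a real multiple of $e_0$. It converges to $|S^n|e_0$, so the multiple is positive for large $j$. Therefore $\sigma$ is the direction of the integral of the unit normal of $\Sigma_j(\sigma,\ell)$.

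Once $\sigma$ is known, so is the height function $u_j\circ T^{-1}$. Regard the traceless Hermitian forms on $(\C\sigma)^\perp$ as functions on $S_\sigma$, and take the $L^2$ projection of the height function onto them. For $T=\mathrm{Id}$ the projection is $K$-invariant, hence a multiple of $P$, and the multiple is positive by Proposition \ref{prop:bif}. In general the projection is a positive multiple of $P\circ T^{-1}$. This form has exactly one positive eigenvalue, and the corresponding eigenspace is $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $n+1=4k+3$, so $m=2k+2\geq4$ is even. The formula
\[
\ell_0(a_1,b_1,\dots,a_{k+1},b_{k+1})=\C\cdot(-\bar b_1,\bar a_1,\dots,-\bar b_{k+1},\bar a_{k+1})
\]
defines an element $\ell_0\in\mathfrak{L}$.

Consider the closed manifold
\[
\mathcal{M}=\{(\sigma,x)\in S^{n+1}\times S^{n+1}\ :\ \la\sigma,x\ra=0\}.
\]
We identify cooriented tangent hyperplanes with their round unit normals, that is, with points of the unit tangent bundle $US^{n+1}$. For $\ell\in\mathfrak{L}$, let $\Psi_{j,\ell}:\mathcal{M}\to US^{n+1}$ send $(\sigma,x)$ to the point of the graph $\Sigma_j(\sigma,\ell(\sigma))$ lying over $x$, together with the unit normal at that point. The family
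\[
\mathcal{Z}_{j,\ell}=\{\Sigma_j(\sigma,\ell(\sigma))\}_{\sigma\in S^{n+1}}
\]
is an oriented Zoll family for $g_{t_j}$ precisely when $\Psi_{j,\ell}$ is a diffeomorphism.

Cover $S^{n+1}$ by the interiors of finitely many closed balls. Over each of them choose a smooth map $\sigma\mapsto T(\sigma)\in U(m)$ with $T(\sigma)e_0=\sigma$ and $T(\sigma)\C e_1=\ell(\sigma)$. Let $F_j:S\to S(u_j)$ be the graph parametrisation, and regard $\nu_j$ as a function on $S$. Then
\begin{equation}\label{eq:Psi}
\Psi_{j,\ell}\big(\sigma,T(\sigma)x\big)=\big(T(\sigma)F_j(x),\,T(\sigma)\nu_j(x)\big),\qquad x\in S.
\end{equation}
In particular $\Psi_{j,\ell}$ is smooth.

Since $u_j\to0$ in $C^2$, the maps $(F_j,\nu_j)$ converge in $C^1$ to $x\mapsto(x,e_0)$. By \eqref{eq:Psi}, the maps $\Psi_{j,\ell_0}$ converge in $C^1$ to the diffeomorphism $(\sigma,x)\mapsto(x,\sigma)$. Diffeomorphisms between closed manifolds form a $C^1$-open set. We can therefore fix $j$ so large that $\Psi_{j,\ell_0}$ is a diffeomorphism and Lemma \ref{lem:recover} applies. Set $t=t_j$.

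The local maps $T$ can be chosen to depend continuously on $\ell$ in the $C^1$ topology, and by \eqref{eq:Psi} the same is true of $\Psi_{j,\ell}$. Hence
\[
\mathfrak{U}=\{\ell\in\mathfrak{L}\ :\ \Psi_{j,\ell}\ \text{is a diffeomorphism}\}
\]
is $C^1$-open, and it contains $\ell_0$. For $\ell\in\mathfrak{U}$, the family $\mathcal{Z}_\ell=\mathcal{Z}_{j,\ell}$ is an oriented Zoll family for $g_t$ containing no equator. By Lemma \ref{lem:recover}, the set of its members determines the set of pairs $(\sigma,\ell(\sigma))$. So different elements of $\mathfrak{U}$ give different families.
\end{proof}

\begin{rmk}\label{rmk:two}
Reversing the coorientation of a member of $\mathcal{Z}_\ell$ never gives a member. Indeed, in the proof of Lemma \ref{lem:recover} this operation replaces $\sigma$ by $-\sigma$ and changes the sign of the height function. The associated Hermitian form then has $m-2\geq2$ positive eigenvalues instead of one. Consequently every unoriented tangent hyperplane is tangent to exactly two distinct hyperspheres of $\mathcal{Z}_\ell$.
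\end{rmk}

\appendix

\section{Two integrals over the sphere}\label{app}

Let $\kappa$ be a positive definite quadratic form on $\R^d$, let $\eta\in\R^d$, and set $c_d=\int_{S^{d-1}}|v_1|\,dv$. Then
\begin{align}
\int_{S^{d-1}}\frac{|\la v,\eta\ra|}{\kappa(v,v)^{(d+1)/2}}\,dv&=c_d\,\frac{\kappa^{-1}(\eta,\eta)^{1/2}}{(\det\kappa)^{1/2}},\label{eq:int1}\\
\int_{S^{d-1}}\frac{\la v,\eta\ra^2}{\kappa(v,v)^{(d+2)/2}}\,dv&=\frac{|S^{d-1}|}{d}\,\frac{\kappa^{-1}(\eta,\eta)}{(\det\kappa)^{1/2}}.\label{eq:int2}
\end{align}
To see this, let $B=\kappa^{1/2}$. The diffeomorphism $v\mapsto Bv/|Bv|$ of $S^{d-1}$ has Jacobian $\det B/|Bv|^d$. Hence every continuous function $F$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $-d$ satisfies
\[
\int_{S^{d-1}}F(Bv)\,dv=(\det B)^{-1}\int_{S^{d-1}}F(w)\,dw.
\]
Both identities follow on taking $F(w)=|\la w,B^{-1}\eta\ra|^q\,|w|^{-d-q}$ with $q=1,2$.

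\begin{thebibliography}{99}

\bibitem{APF} J. C. \'Alvarez Paiva and E. Fernandes, \textit{Gelfand transforms and Crofton formulas}, Selecta Math. \textbf{13} (2007), 369--390.

\bibitem{Amb} L. Ambrozio, \textit{Spheres with minimal equators}, arXiv:2601.01565.

\bibitem{AG} L. Ambrozio and D. Guajardo, \textit{Equivariant constructions of spheres with Zoll families of minimal spheres}, arXiv:2501.16032.

\bibitem{AMN1} L. Ambrozio, F. C. Marques and A. Neves, \textit{Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces}, J. Differential Geom. (2025).

\bibitem{AMN2} L. Ambrozio, F. C. Marques and A. Neves, \textit{Rigidity theorems for the area widths of Riemannian manifolds}, arXiv:2408.14375.

\bibitem{BP1} R. G. Bettiol and P. Piccione, \textit{Bifurcation and local rigidity of homogeneous solutions to the Yamabe problem on spheres}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 789--807.

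\bibitem{BP2} R. G. Bettiol and P. Piccione, \textit{Nonplanar minimal spheres in ellipsoids of revolution}, arXiv:2111.14995.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \textit{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{GM} J. A. G\'alvez and P. Mira, \textit{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

\bibitem{Gua} D. Guajardo, \textit{Oriented Zoll families of minimal hypersurfaces in $\mathbb{CP}^n$ and $\mathbb{HP}^n$}, arXiv:2610.25379.

\bibitem{Han} T. Hangan, \textit{On the Riemannian metrics in $\R^n$ which admit all hyperplanes as minimal hypersurfaces}, J. Geom. Phys. \textbf{18} (1996), 326--334.

\bibitem{Hsi} W. Y. Hsiang, \textit{Minimal cones and the spherical Bernstein problem. I}, Ann. of Math. \textbf{118} (1983), 61--73.

\bibitem{Kat} T. Kato, \textit{Perturbation theory for linear operators}, second edition, Springer, 1976.

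\bibitem{Lan} C. Lange, \textit{Rigidity and deformations of Besse families of minimal hypersurfaces}, arXiv:2610.33261.

\bibitem{Mar} G. Martins, \textit{Topological and spectral rigidity of hypersurface Zoll manifolds}, arXiv:2609.20689.

\bibitem{San} L. A. Santal\'o, \textit{Integral geometry and geometric probability}, Addison-Wesley, 1976.

\bibitem{Tor} F. Torralbo, \textit{Compact minimal surfaces in the Berger spheres}, Ann. Global Anal. Geom. \textbf{41} (2012), 391--405.

\bibitem{TU} F. Torralbo and F. Urbano, \textit{Index of compact minimal submanifolds of the Berger spheres}, Calc. Var. Partial Differential Equations \textbf{61} (2022).

\bibitem{Wan} T. Wang, \textit{Rigidity of projective area widths and a weighted Crofton formula on $\R P^3$}, arXiv:2609.28310.

\end{thebibliography}

\end{document}
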